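\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cs}{C_{\mathtt{sum}}}
\newcommand{\SNR}{\mathtt{SNR}}

\title{The Many-User Capacity of the Symmetric\\ Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the capacity per user of the real symmetric $K$-user Gaussian interference channel when the cross gain $g$ and the signal-to-noise ratio (SNR) are fixed and $K$ grows. We call its limit the ``many-user capacity.'' Let $\Delta$ be the minimum of $c^2+\SNR\,(c-ag)^2$ over integers $c\geq1$ and $a$.

We show that the many-user capacity never exceeds $\frac12\log\Delta$. Equality holds whenever $\Delta\leq|g|\sqrt{\SNR}$, and it is attained by a single lattice shared by all users. The region of equality is the union of the Ford discs. It contains both weak and strong interference channels, and covers a fraction of the gains that tends to $3/\pi>0.95$ as the interference grows. For all other gains and SNRs, the bound is within $0.104$ bit of the many-user capacity.

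In particular, the sum capacity at any fixed SNR is linear in $K$ if and only if $1/g$ is not an integer. The results extend to unequal direct gains and to random integer cross gains.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} capacity of the Gaussian interference channel with two users is known to within one bit \cite{etw}. With more users, the problem is open even for the symmetric channel, in which all cross links have the same gain. The sum capacity has been found in special regimes, notably when the interference is so strong that it can be removed at no cost \cite{sridharan}, and when it is so weak that it should be treated as noise \cite{av}.

More is known as the signal-to-noise ratio (SNR) grows with $K$ fixed. The generalized degrees of freedom per user are those of the two-user channel, except at one singular point \cite{jv}. At that point, the answer depends on the arithmetic of the gains. Almost all channels have $K/2$ degrees of freedom \cite{motahari,wsv}, while rational channels have strictly fewer \cite{eo}.

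At finite SNR, arithmetic has entered through the achievable rates. Ordentlich and Erez \cite{oe} gave a lattice scheme whose rate stays below $\log c$ when the ratio of the direct gain to the cross gain is a fraction with denominator $c$. Ordentlich, Erez, and Nazer \cite{oen} approximated the sum capacity using compute-and-forward \cite{ng}. Their approximation excludes an outage set of gains, and its gap grows with $\log K$. Nam \cite{nam} derived upper bounds that can be evaluated for every $K$, and asked how much of the gain promised by the degrees of freedom survives at finite SNR, especially for large $K$. These upper bounds do not involve rational approximations of the gain. They leave open whether the dips of the lattice rates near rational gains belong to the schemes or to the channel.

In this work, we fix the gain and the SNR, and let the number of users grow. We show that in this limit, the dips belong to the channel, and we find their exact shape.

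Our main contribution is a converse. Every rational approximation of the gain yields an upper bound on the rate per user, valid for arbitrary codes. The best of these bounds is an explicit function $\frac12\log\Delta$. We then show that one lattice attains it on the union of the Ford discs, for any number of users. This determines the many-user capacity there. The very strong interference regime of \cite{sridharan} is one of these infinitely many discs. Outside the discs, we do not determine the exact value in general, but our bounds differ by at most $0.104$ bit. There is no outage set.

The converse rests on a masking effect. The signals of many users hide any short integer combination of copies of a typical user's codeword. We may therefore replace the true interference by such a combination, and we choose one for which the entropies telescope. The underlying entropy calculus goes back to Kaimanovich and Vershik \cite{kv}; see also \cite{km}. Inequalities for sums of dilates \cite{bukh} were applied to degrees of freedom in \cite{eo,wsv}. The lattice scheme follows the ideas of \cite{oe,oen,lim}, and we analyze it by averaging over lattices as in \cite{loeliger}.

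Section \ref{secModel} describes the channel and the problem. Section \ref{secMask} presents the masking lemma and its first consequences. Section \ref{secConverse} proves the converse, and Section \ref{secCapacity} derives the many-user capacity. Sections \ref{secNum} and \ref{secConc} contain numerical values and conclusions. Two longer proofs are deferred to the appendices.

\textit{Notation:} Logarithms are natural, and rates are in nats per real channel use unless bits are specified. We write $h(\cdot)$ for differential entropy, $I(\cdot\,;\cdot)$ for mutual information, and $\|\cdot\|$ for the Euclidean norm. The symbol $G_\sigma$ denotes a zero-mean Gaussian vector in $\mathbb{R}^n$ with covariance $\sigma\mathbf{I}$ that is independent of all other variables. For a set $A$ of users, $S_A\triangleq\sum_{j\in A}X_j$. Finally, $S_{-k}\triangleq\sum_{j\neq k}X_j$.

\section{Channel Model and Problem Statement}
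\label{secModel}
\subsection{System Model}
There are $K\geq2$ transmitter-receiver pairs with independent, uniformly distributed messages. Over a block of length $n$, the $k$th receiver observes
\begin{align}
\label{model}
Y_k=\alpha_kX_k+\sum_{j\neq k}X_j+Z_k.
\end{align}
Here, $\alpha_k\in\mathbb{R}$ is the direct gain, each codeword $X_k\in\mathbb{R}^n$ satisfies $\|X_k\|^2\leq nP$, and $Z_k$ is standard Gaussian. All gains are constant and known to all nodes. A rate tuple is achievable if the average error probabilities can be made to vanish as $n\to\infty$. We denote the sum capacity by $\Cs$.

The channel is \textit{symmetric} if $\alpha_k=\alpha$ for every $k$. The usual form $Y_k=X_k+g\sum_{j\neq k}X_j+Z_k$, with $g\neq0$ and power $\SNR$, corresponds to
\begin{align}
\label{dictionary}
\alpha=1/g,\qquad P=g^2\,\SNR.
\end{align}
Thus, $P$ is the interference-to-noise ratio of a single cross link.

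\subsection{Problem Statement}
For a symmetric channel, time sharing over permutations of the users shows that $\Cs/K$ is the largest rate that all users can achieve simultaneously. This rate is nonincreasing in $K$, because the receivers can simulate the signal of a removed user. Hence, the \textit{many-user capacity}
\begin{align}
C_\infty(\alpha,P)\triangleq\lim_{K\to\infty}\frac{\Cs}{K}
\end{align}
exists. The block length tends to infinity before $K$ does. We wish to determine $C_\infty$.

The answer involves the quadratic form $Q(c,a)\triangleq c^2+P(c\alpha-a)^2$, which has determinant $P$. Let
\begin{align}
\label{delta}
\Delta(\alpha,P)\triangleq\min\{Q(c,a):c,a\in\mathbb{Z},\ c\geq1\}.
\end{align}
Taking $c=1$ gives $1\leq\Delta\leq1+P/4$. Under (\ref{dictionary}), we have $Q(c,a)=c^2+\SNR\,(c-ag)^2$, as in the abstract.

For coprime integers $c\geq1$ and $a$, the \textit{Ford disc} $\mathcal{F}_{a/c}$ is the closed disc with center $(\frac ac,\frac1{2c^2})$ and radius $\frac1{2c^2}$ \cite{ford}.

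\begin{proposition}
\label{propFord}
The point $(\alpha,P^{-1/2})$ lies in $\mathcal{F}_{a/c}$ if and only if $Q(c,a)\leq\sqrt P$. In that case, $\Delta(\alpha,P)=Q(c,a)$. Distinct Ford discs have disjoint interiors.
\end{proposition}
\begin{proof}
The disc consists of the points $(\alpha,y)$ with $(\alpha-a/c)^2+y^2\leq y/c^2$. Setting $y=P^{-1/2}$ and multiplying by $c^2P$ gives the first claim. For linearly independent $v,w\in\mathbb{Z}^2$, their Gram determinant with respect to $Q$ gives $Q(v)Q(w)\geq P\det(v,w)^2\geq P$. The other two claims follow.
\end{proof}

We will repeatedly use three standard facts.
\begin{itemize}
\item[(F1)] If $V$ is independent of $(U,Y)$, then $I(U;Y+V)\leq I(U;Y)$.
\item[(F2)] If $U,V_1,\ldots,V_r$ are independent, then for any functions $f_i$,
\[
I\Bigl(U;\sum_{i}\bigl(f_i(U)+V_i\bigr)\Bigr)\leq\sum_{i}I\bigl(U;f_i(U)+V_i\bigr).
\]
Indeed, the sum is a function of $r$ observations that are conditionally independent given $U$.
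\item[(F3)] If $\E\|U-\E U\|^2\leq n\rho$, then $I(U;U+G_\sigma)\leq\frac n2\log(1+\rho/\sigma)$.
\end{itemize}
Every differential entropy below belongs to a vector with a finite second moment and an independent Gaussian summand, and is therefore finite.

\section{Masking of Integer Combinations}
\label{secMask}
Let $X$ be a random vector. An \textit{integer combination of $X$} is a finite sum $\sum_ib_iX^{(i)}$ with $b_i\in\mathbb{Z}$, where the $X^{(i)}$ are copies of $X$ that are independent of each other and of all other variables. Its \textit{weight} is $\sum_i|b_i|$.

The next lemma is the basis of all our upper bounds. It is proved in Appendix \ref{appMask}.

\begin{lemma}
\label{lemMask}
Let $X_1,\ldots,X_K\in\mathbb{R}^n$ be independent, with $\E\|X_k\|^2\leq nP$. Let $M$ be a positive integer and $\epsilon>0$. For each $k$, let $W_k$ be an integer combination of $X_k$ with weight at most $M$. Then,
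\begin{align}
\label{maskGeneral}
\frac1{nK}\sum_{k=1}^KI(W_k;W_k+S_{-k}+G_\epsilon)\leq3\sqrt{\frac{M^3}{K}}\left[1+\log\Bigl(1+\frac{K^2MP}{\epsilon}\Bigr)\right].
\end{align}
If all the coefficients are nonnegative, the left side is also at most
\begin{align}
\label{maskPositive}
\frac{M^2}{2K}\log\Bigl(1+\frac{KMP}{\epsilon}\Bigr).
\end{align}
\end{lemma}

The inputs need not be identically distributed, and the bounds do not depend on $n$. As a first application, we consider the channels whose desired signal is itself an integer combination.

\begin{theorem}
\label{thmInteger}
Consider a symmetric channel. If $\alpha$ is a positive integer, then for all $K$ and $P$,
\begin{align}
\tfrac12\log(1+K\alpha^2P)\leq\Cs\leq\tfrac{\alpha^2}{2}\log(1+K\alpha P).
\end{align}
If $\alpha$ is a negative integer, then $\Cs\leq3\sqrt{|\alpha|^3K}\,[1+\log(1+K^2|\alpha|P)]$.
\end{theorem}
\begin{proof}
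Time division achieves the lower bound. By Fano's inequality, achievable rates satisfy $nR_k\leq I(X_k;Y_k)+o(n)$. The upper bounds follow from Lemma \ref{lemMask} with $W_k=\alpha X_k^{(1)}$, $M=|\alpha|$, and $\epsilon=1$.
\end{proof}

\begin{example}\label{exOne}\emph{
For $\alpha=1$, all receivers see the same sum, and the two bounds coincide. For $\alpha=2$, that is, $g=\frac12$, the channel matrix has full rank. Nevertheless, $\Cs\leq2\log(1+2KP)$. This channel thus has at most $4$ degrees of freedom, however many users it serves. Changing $\alpha$ to a nearby irrational algebraic number raises the degrees of freedom to $K/2$ \cite{eo}.}\qed
\end{example}

\section{The Converse for Arbitrary Gains}
\label{secConverse}
When the direct gain is a fraction $a/c$, the desired signal is no longer masked. We first construct an integer combination that masks all but $\log c$ nats of it per channel use.

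\begin{lemma}
\label{lemTelescope}
Let $\E\|X\|^2\leq nP$ and $\epsilon>0$. Let $a$, $c\geq1$, and $L\geq1$ be integers. There is an integer combination $W$ of $X$, with weight at most $|a|Lc^L$, such that
\begin{align}
\frac1nI\Bigl(X;\frac acX+W+G_\epsilon\Bigr)\leq\log c+\frac1{2L}\log\Bigl(1+\frac{a^2PL}{\epsilon}\Bigr).
\end{align}
\end{lemma}
\begin{proof}
Let $V_0\triangleq0$ and $V_\ell\triangleq a\sum_{i=0}^{\ell-1}c^iX^{(i)}$. Define
\[
\psi(U)\triangleq I(U;U+G_\epsilon)=h(U+G_\epsilon)-h(G_\epsilon).
\]
We have $\psi(U/c)\leq\psi(U)$, since dividing the input by $c$ amounts to increasing the noise variance. Moreover, $\frac acX+V_\ell$ has the same distribution as $V_{\ell+1}/c$. Therefore,
\begin{align}
I\Bigl(X;\frac acX+V_\ell+G_\epsilon\Bigr)=\psi(V_{\ell+1}/c)-\psi(V_\ell)\leq\psi(V_{\ell+1})-\psi(V_\ell).
\end{align}
We sum over $\ell=0,\ldots,L-1$. The right side telescopes to $\psi(V_L)$, and (F3) gives
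\begin{align}
\psi(V_L)\leq\frac n2\log\Bigl(1+\frac{a^2PLc^{2L}}{\epsilon}\Bigr)\leq nL\log c+\frac n2\log\Bigl(1+\frac{a^2PL}{\epsilon}\Bigr).
\end{align}
At least one of the $L$ terms is no larger than their average. We take the corresponding $V_\ell$ as $W$.
\end{proof}

We now use Lemma \ref{lemMask} to put this combination in place of the true interference.

\begin{theorem}
\label{thmConverse}
For every $P>0$ and $\bar\alpha>0$, there is a constant $B<\infty$ with the following property. If $K\geq3$ and $|\alpha_k|\leq\bar\alpha$ for all $k$, then
\begin{align}
\label{converse}
\frac{\Cs}{K}\leq\frac1K\sum_{k=1}^K\frac12\log\Delta(\alpha_k,P)+B\,\frac{\log\log K}{\log K}.
\end{align}
In particular, $C_\infty(\alpha,P)\leq\frac12\log\Delta(\alpha,P)$ for all $\alpha$ and $P$.
\end{theorem}
\begin{proof}
Since $\Cs/K\leq\frac12\log(1+\bar\alpha^2P)$, we may assume that $K$ exceeds a threshold depending only on $P$ and $\bar\alpha$.

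Let $(c_k,a_k)$ attain the minimum in (\ref{delta}) for $\alpha_k$, and let $\delta_k\triangleq\alpha_k-a_k/c_k$. Then, $c_k\leq\bar c\triangleq2+\sqrt P$. Since $a_k$ is an integer nearest to $c_k\alpha_k$, we also have $|a_k|\leq\bar a\triangleq\bar c\bar\alpha+1$. Set
\begin{align}
L\triangleq\Bigl\lfloor\frac{\log K}{8\log\bar c}\Bigr\rfloor,\qquad\epsilon\triangleq\frac1L,\qquad M\triangleq\lceil K^{1/4}\rceil.
\end{align}
For large $K$, we have $L\geq2$ and $\bar aL\bar c^L\leq\bar aLK^{1/8}\leq M$.

Fix a code of block length $n$, and let $X_k$ be the random codeword of the $k$th user. Splitting the noise into two independent parts, we write
\[
Y_k=\bigl(\delta_kX_k+G_{1-\epsilon}\bigr)+\Bigl(\frac{a_k}{c_k}X_k+S_{-k}+G_\epsilon\Bigr).
\]
Let $T_k$ denote the second bracket. By (F2), (F3), and the inequality $-\frac12\log(1-\epsilon)\leq\epsilon$ for $\epsilon\leq\frac12$,
\begin{align}
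\label{stepOne}
I(X_k;Y_k)\leq\frac n2\log(1+\delta_k^2P)+n\epsilon+I(X_k;T_k).
\end{align}

Let $W_k$ be the integer combination that Lemma \ref{lemTelescope} provides for $X_k$, $a_k$, and $c_k$. Its weight is at most $M$, and it is independent of $(X_k,S_{-k},G_\epsilon)$. Hence,
\begin{align}
I(X_k;T_k)&=I(X_k;T_k+W_k\mid W_k)\leq I(X_k,W_k;T_k+W_k)\nonumber\\
&=I(X_k;T_k+W_k)+I(W_k;W_k+S_{-k}+G_\epsilon)\nonumber\\
&\leq I\Bigl(X_k;\frac{a_k}{c_k}X_k+W_k+G_\epsilon\Bigr)+I(W_k;W_k+S_{-k}+G_\epsilon).\label{stepTwo}
\end{align}
The second line is the chain rule, and the third removes $S_{-k}$ from the first term by (F1).

We bound the first term of (\ref{stepTwo}) by Lemma \ref{lemTelescope}. By Lemma \ref{lemMask}, the average of the second term over $k$ is at most $n\cdot O(K^{-1/8}\log K)$. Since
\[
\log c_k+\tfrac12\log(1+\delta_k^2P)=\tfrac12\log\Delta(\alpha_k,P),
\]
we obtain from (\ref{stepOne}) that
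\begin{align}
\frac1{nK}\sum_kI(X_k;Y_k)\leq\frac1K\sum_k\frac12\log\Delta(\alpha_k,P)+\frac1L+\frac{\log(1+\bar a^2PL^2)}{2L}+O(K^{-1/8}\log K).
\end{align}
The last three terms are $O(\log\log K/\log K)$, with a constant that depends only on $P$ and $\bar\alpha$. Fano's inequality completes the proof.
\end{proof}

\section{The Many-User Capacity}
\label{secCapacity}
We first give achievable rates that do not depend on $K$. We then compare them with the converse, both on and off the Ford discs.

\subsection{Achievable Rates}
If all users signal on translates of one lattice, the interference at each receiver lies in a known translate of that lattice. This remains true for arbitrary integer cross gains. The following theorem is proved in Appendix \ref{appLattice}.

\begin{theorem}
\label{thmLattice}
Let $P>1$, and consider the channel $Y_k=\alpha_kX_k+\sum_{j\neq k}g_{kj}X_j+Z_k$ with $g_{kj}\in\mathbb{Z}$. For every $K$, its capacity region contains the point
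\begin{align}
R_k=\min\Bigl\{\frac12\log\Delta(\alpha_k,P),\ \frac14\log P\Bigr\},\qquad k=1,\ldots,K.
\end{align}
\end{theorem}

\subsection{Exact Capacity on the Ford Discs}
\begin{theorem}
\label{thmExact}
The following statements hold for the channel (\ref{model}).
\begin{enumerate}
\item If $(\alpha,P^{-1/2})\in\mathcal{F}_{a/c}$, then
\begin{align}
\label{exact}
C_\infty(\alpha,P)=\frac12\log\bigl(c^2+P(c\alpha-a)^2\bigr).
\end{align}
\item More generally, suppose that $|\alpha_k|\leq\bar\alpha$ and that each point $(\alpha_k,P^{-1/2})$ lies in some Ford disc. Then, with $B$ as in Theorem \ref{thmConverse} and $K\geq3$,
\[
0\leq\Cs-\sum_{k=1}^K\frac12\log\Delta(\alpha_k,P)\leq BK\,\frac{\log\log K}{\log K}.
\]
\item In any interval of length one, the measure of the gains $\alpha$ covered by the first statement tends to $3/\pi$ as $P\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
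By Proposition \ref{propFord}, we have $1\leq\Delta\leq\sqrt P$ on a Ford disc. If $P=1$, the claimed rate is zero and is trivially achievable. If $P>1$, the minimum in Theorem \ref{thmLattice} equals $\frac12\log\Delta$. The first two statements thus follow from Theorems \ref{thmConverse} and \ref{thmLattice}.

Let $T\triangleq P^{1/4}$. The disc $\mathcal{F}_{a/c}$ meets the horizontal line at height $P^{-1/2}$ only if $c\leq T$. The intersection is then an interval of length $2\sqrt{T^2-c^2}/(cT^2)$. These intervals have disjoint interiors, and their union is invariant under integer shifts. With $\varphi$ denoting Euler's totient function, their total length per period is
\[
\frac2T\sum_{c\leq T}\frac{\varphi(c)}{c}\sqrt{1-\frac{c^2}{T^2}}.
\]
The sequence $\varphi(c)/c$ has mean value $6/\pi^2$. By partial summation, the length therefore tends to $\frac{12}{\pi^2}\int_0^1\sqrt{1-s^2}\,\mathrm{d}s=\frac3\pi$.
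\end{proof}

\begin{example}[Very Strong Interference]\emph{
For the disc $\mathcal{F}_{0/1}$, the condition $Q(1,0)\leq\sqrt P$ reads $g^2\geq(1+\SNR)^2/\SNR$, and (\ref{exact}) gives $\frac12\log(1+\SNR)$. This is the result of \cite{sridharan}.}\qed
\end{example}

\begin{example}[Rational Gains]\emph{
Let $\alpha=a/c$ in lowest terms. Then, $C_\infty=\log c$ for every $P\geq c^4$. Thus, with many users, no code can overcome the ceiling $\log c$ that was observed in \cite{oe} for a lattice scheme.}\qed
\end{example}

\subsection{Arbitrary Gains and Powers}
\begin{theorem}
\label{thmGap}
For all $\alpha\in\mathbb{R}$ and $P>0$, let $U\triangleq\frac12\log\Delta(\alpha,P)$. Then,
\begin{align}
\label{gap}
\max\Bigl\{U-\frac14\log\frac43,\ (\log2)\,U\Bigr\}\leq C_\infty(\alpha,P)\leq U.
\end{align}
In particular, $\Cs$ grows linearly in $K$ if and only if $\alpha\notin\mathbb{Z}$.
\end{theorem}
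\begin{proof}
The upper bound is Theorem \ref{thmConverse}. We have $U=0$ if and only if $\alpha\in\mathbb{Z}$, so the last claim follows from (\ref{gap}). It remains to prove the lower bound when the distance $\delta$ from $\alpha$ to $\mathbb{Z}$ is positive.

First, let $P>4$. By Hermite's bound for binary quadratic forms \cite[Ch.~II]{cassels}, some nonzero $(c,a)\in\mathbb{Z}^2$ has $Q(c,a)\leq\frac2{\sqrt3}\sqrt P$. Here $c\neq0$, because $Q(0,a)\geq P$ for $a\neq0$. Hence, $U\leq\frac14\log P+\frac14\log\frac43$. Theorem \ref{thmLattice} now gives $C_\infty\geq U-\frac14\log\frac43$. It also gives $C_\infty/U\geq\log4/\log\frac{16}3>\log2$.

Next, let $P\leq4$, so that $\Delta=1+\delta^2P$. The smaller root of $\delta^2u^2-u+1$ is $u_0=2/(1+\sqrt{1-4\delta^2})\in(1,2]$, and the larger root is at least $2$. Therefore, $\Delta\leq\sqrt P$ for $u_0^2\leq P\leq4$, and Theorem \ref{thmLattice} achieves $U$ in this range.

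Finally, let $P=tu_0^2$ with $0<t<1$, and let $x\triangleq\delta^2u_0^2=u_0-1\leq1$. Then, $U=\frac12\log(1+tx)$. Transmitting with power $u_0^2$ during a fraction $t$ of the time achieves
\[
\frac t2\log(1+x)\geq\frac{tx}{2}\log2\geq(\log2)\,U.
\]
Moreover, the function $t\mapsto\log(1+tx)-t\log(1+x)$ vanishes at $0$ and $1$, and its second derivative has absolute value at most $1$. It is thus at most $\frac18$. The additive loss is at most $\frac1{16}<\frac14\log\frac43$.
\end{proof}

The gap $\frac14\log\frac43$ is less than $0.104$ bit.

\subsection{Random Integer Cross Gains}
The converse requires only that most users belong to large symmetric subnetworks.

\begin{corollary}
Let $Y_k=\alpha X_k+\sum_{j\neq k}g_{kj}X_j+Z_k$, where the $g_{kj}$ are independent copies of a fixed integer-valued random variable that equals $1$ with positive probability. The gains are drawn once and are known to all nodes. If $(\alpha,P^{-1/2})$ lies in a Ford disc, then $\Cs/K\to\frac12\log\Delta(\alpha,P)$ in probability.
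\end{corollary}
\begin{proof}
The lower bound holds for every realization by Theorem \ref{thmLattice}; it is trivial if $P=1$. For the upper bound, fix $s\geq2$ and $\zeta>0$. Call a set of $s$ users \textit{uniform} if all the cross gains within it equal $1$.

Among any $\lceil\zeta K\rceil$ users, a greedy choice produces $\Omega(K^2)$ sets of size $s$ that pairwise share at most one user. These sets are uniform independently, each with a fixed positive probability. The probability that none is uniform is thus $e^{-\Omega(K^2)}$. By a union bound over at most $2^K$ sets, with probability tending to one, every set of $\lceil\zeta K\rceil$ users contains a uniform set. We can then partition all but at most $\zeta K$ users into uniform sets.

Give the receivers of each uniform set the messages of all users outside it. The set then becomes a symmetric $s$-user channel. Each remaining user has rate at most $\frac12\log(1+\alpha^2P)$. We apply Theorem \ref{thmConverse} to each uniform set, and then let $s\to\infty$ and $\zeta\to0$.
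\end{proof}

\section{Numerical Results}
\label{secNum}
Table \ref{tabValues} evaluates our results at $\SNR=100$, or $20$ dB, where the interference-free rate is $3.329$ bits. For $g>1$, it also lists the symmetric capacity of the two-user channel \cite{sato}. Every row except $g=1.375$ lies in a Ford disc and is exact.

\begin{table}[h]
\centering
\caption{Capacity per user in bits at $\SNR=20$ dB.}
\label{tabValues}
\begin{tabular}{c|c|c|c|c}
$g$ & minimizing $a/c$ & $\Delta$ & many users & two users\\ \hline
$0.5$ & $2/1$ & $1$ & $0$ & \\
$0.55$ & $2/1$ & $2$ & $0.5$ & \\
$2/3$ & $3/2$ & $4$ & $1$ & \\
$0.8$ & $1/1$ & $5$ & $1.161$ & \\
$1.25$ & $1/1$ & $7.25$ & $1.429$ & $2.002$\\
$1.375$ & $1/1$ & $15.0625$ & between $1.890$ and $1.957$ & $2.045$\\
$1.5$ & $2/3$ & $9$ & $1.585$ & $2.087$\\
$2$ & $1/2$ & $4$ & $1$ & $2.242$
\end{tabular}
\end{table}

The two-user capacity increases with $g$ in the strong interference regime, whereas the many-user capacity oscillates. At $g=2$, it is less than half of the two-user value. Bounds that are inherited from two users cannot be tight at such gains.

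\section{Conclusions}
\label{secConc}
We have found the many-user capacity of the real symmetric Gaussian interference channel on the union of the Ford discs, and have bounded it to within $0.104$ bit everywhere else. On each disc, the capacity is determined by one rational approximation of the gain, and a common lattice is optimal. The sum capacity is linear in the number of users unless the direct gain is an integer multiple of the cross gain.

Our results do not give the exact value between the discs, and they do not cover complex gains. They also concern the limit in $K$. The lower bounds hold for every $K$, but the error term in (\ref{converse}) decays slowly, and we do not know the true rate of convergence.

\appendices
\section{Proof of Lemma \ref{lemMask}}
\label{appMask}
We first treat one copy with a positive sign, then one copy with a negative sign, and finally a general combination. For $0\leq m\leq K-1$, let $k$ be a uniformly random user, and let $A$ be a uniformly random set of $m$ other users. Define
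\begin{align}
w_m^{\pm}(\sigma)\triangleq\frac1n\,\E_{k,A}\,I(X_k;\pm X_k+S_A+G_\sigma),
\end{align}
where the mutual information is evaluated for fixed $(k,A)$ and is then averaged.

\subsection{A Positive Sign}
By (F1), $w_m^+(\sigma)$ is nonincreasing in $m$. Add the inputs to $G_\sigma$ one at a time, in a uniformly random order. The expected increase in differential entropy at step $i+1$ is $nw_i^+(\sigma)$. By (F3), the total increase after $m+1$ steps is at most $\frac n2\log(1+KP/\sigma)$. Therefore,
\begin{align}
\label{wplus}
w_m^+(\sigma)\leq\frac1{m+1}\sum_{i=0}^mw_i^+(\sigma)\leq\frac{\log(1+KP/\sigma)}{2(m+1)}.
\end{align}

\subsection{A Negative Sign}
Suppose that $2m\leq K-1$, and let $r\triangleq\lfloor\sqrt m\rfloor$. Given $(k,A)$, choose a uniformly random set $D$ of $r$ users outside $A\cup\{k\}$. For fixed $(k,A,D)$, define
\[
T\triangleq S_A+G_\sigma,\qquad V\triangleq S_D+G_{\sigma/K},\qquad O\triangleq X_k+V.
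\]
The vectors $X_k$, $T$, and $V$ are independent, and $T-X_k=T+V-O$. Hence,
\begin{align}
I(X_k;T-X_k)&\leq I(X_k;O)+I(X_k;T+V\mid O)\nonumber\\
&\leq I(X_k;O)+I(X_k,V;T+V)\nonumber\\
&=I(X_k;O)+h(T+V)-h(T).
\end{align}
We add the summands of $V$ to $T$ one at a time. Applying (F1) to each increment, and (F3) to the Gaussian summand, gives
\[
h(T+V)-h(T)\leq\sum_{j\in D}I(X_j;X_j+T)+\frac n2\log\Bigl(1+\frac1K\Bigr).
\]
The pair $(k,D)$ is uniformly distributed, and so is $(j,A)$ for a uniformly chosen $j\in D$. Averaging thus yields
\[
w_m^-(\sigma)\leq w_r^+(\sigma/K)+r\,w_m^+(\sigma)+\frac1{2K}.
\]
Let $J\triangleq\log(1+K^2P/\sigma)$. Since $r\leq\sqrt{m+1}\leq r+1$, the bound (\ref{wplus}) implies
\begin{align}
\label{wminus}
w_m^-(\sigma)\leq\frac{J+1}{\sqrt{m+1}}.
\end{align}

\subsection{General Combinations}
Let $\sigma\triangleq\epsilon/M$, and let $m$ satisfy $Mm\leq K-1$. Fix $k$. Repeating each copy according to its coefficient, we write
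\[
W_k=\sum_{t=1}^{M_k}s_tX_k^{(i_t)},\qquad M_k\leq M,\quad s_t\in\{-1,1\}.
\]
Choose disjoint sets $A_1,\ldots,A_M$, each of $m$ users other than $k$, uniformly at random. Split $G_\epsilon$ into independent Gaussian vectors $G^1,\ldots,G^M$, each with covariance $\sigma\mathbf{I}$. Then, $W_k+S_{-k}+G_\epsilon$ equals
\[
\sum_{t=1}^{M_k}\bigl(s_tX_k^{(i_t)}+S_{A_t}+G^t\bigr)
\]
plus an independent remainder. We apply (F1) and (F2), taking $U$ to be the tuple of all the copies. Since $W_k$ is a function of $U$,
\begin{align}
\label{splitting}
I(W_k;W_k+S_{-k}+G_\epsilon)\leq\sum_{t=1}^{M_k}I(X_k;s_tX_k+S_{A_t}+G_\sigma).
\end{align}
We now average over the sets and over $k$.

If all signs are positive, we take $m=\lfloor(K-1)/M\rfloor$, so that $m+1\geq K/M$. The average of (\ref{splitting}) is at most $nMw_m^+(\sigma)$, and (\ref{wplus}) gives (\ref{maskPositive}).

In general, we take $m=\lfloor(K-1)/(2M)\rfloor$, so that $2m\leq K-1$ and $m+1\geq K/(2M)$. By (\ref{wplus}) and (\ref{wminus}), the average is at most
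\[
nM\bigl(w_m^+(\sigma)+w_m^-(\sigma)\bigr)\leq nM\cdot\frac32(J+1)\sqrt{\frac{2M}{K}}.
\]
This implies (\ref{maskGeneral}).\qed

\section{Proof of Theorem \ref{thmLattice}}
\label{appLattice}
We use the mean value theorems of Siegel \cite{siegel} and Rogers \cite{rogers}. Let $n\geq3$, and let $\Lambda\subset\mathbb{R}^n$ be a random lattice of covolume $\nu$, drawn from the $\mathrm{SL}_n(\mathbb{R})$-invariant probability measure. For nonnegative measurable functions $f$ and $F$,
\begin{align}
\label{meanvalue}
\E\sum_{\lambda\in\Lambda\setminus\{0\}}f(\lambda)=\frac1\nu\int f,\qquad
\E\sum_{\substack{\lambda,\mu\in\Lambda\\ \text{linearly independent}}}F(\lambda,\mu)=\frac1{\nu^2}\iint F.
\end{align}
We also use the fact that a ball of radius $\sqrt{d\rho}$ in $\mathbb{R}^d$ has volume at most $(2\pi e\rho)^{d/2}$, and that this bound is tight up to a factor $e^{o(d)}$.

Write $\Delta_k\triangleq\Delta(\alpha_k,P)$. A user with $\Delta_k=1$ has rate zero and stays silent. For the other users, fix $R_k>0$ and $\eta\in(0,\frac14)$ such that
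\begin{align}
\label{slack}
R_k+\log(1+3\eta)<\min\Bigl\{\frac12\log\Delta_k,\ \frac14\log P\Bigr\}.
\end{align}
It suffices to achieve all such rates. Let $n\geq4$, and define
\begin{align*}
\nu&\triangleq(2\pi e\sqrt P)^{n/2},\qquad\theta_k\triangleq e^{nR_k}P^{-n/4}<1,\\
\mathcal{S}&\triangleq\{x\in\mathbb{R}^n:(1-\eta)nP\leq\|x\|^2\leq nP\},\\
\mathcal{E}&\triangleq\{(x,z)\in\mathbb{R}^{2n}:\|x\|^2/P+\|z\|^2\leq(2+\eta)n\}.
\end{align*}
Call $(x,z)\in\mathcal{S}\times\mathbb{R}^n$ \textit{typical} if $\bigl|\|z\|^2-n\bigr|\leq\eta n$ and $|\langle x,z\rangle|\leq\eta n\sqrt P$. Typical pairs lie in $\mathcal{E}$. For a standard Gaussian vector $Z$, the probability that $(x,Z)$ is not typical tends to zero, uniformly over $x\in\mathcal{S}$.

\subsection{Counting Competing Lattice Points}
Fix $k$ and a typical pair $(x,z)$. Let $N_k(x,z)$ be the number of pairs $(\lambda,\mu)\in\Lambda^2$ such that $\lambda\neq0$ and
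\begin{align}
\label{competitor}
(x+\lambda,\ z-\alpha_k\lambda-\mu)\in\mathcal{E}.
\end{align}
The map in (\ref{competitor}) preserves volume. By (\ref{meanvalue}), the expected number of such pairs that are linearly independent is
\begin{align}
\label{rankTwo}
\frac{\mathrm{vol}(\mathcal{E})}{\nu^2}\leq\frac{P^{n/2}\bigl(2\pi e(1+\eta/2)\bigr)^n}{(2\pi e)^nP^{n/2}}=(1+\eta/2)^n.
\end{align}

Every linearly dependent pair with $\lambda\neq0$ has the form $(\lambda,\mu)=(c\kappa,-a\kappa)$, with coprime integers $c\geq1$ and $a$. By B\'ezout's identity, $\kappa\in\Lambda\setminus\{0\}$. Let $q\triangleq c^2+P(c\alpha_k-a)^2\geq\Delta_k$ and $u\triangleq x/\sqrt P$. Let $(s,t)$ be the unit vector in the direction of $(c/\sqrt P,\ a-c\alpha_k)$. A rotation of the plane gives
\begin{align}
\frac{\|x+c\kappa\|^2}{P}+\|z-(c\alpha_k-a)\kappa\|^2=\Bigl\|su+tz+\sqrt{q/P}\,\kappa\Bigr\|^2+\|sz-tu\|^2.
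\end{align}
By typicality, $\|sz-tu\|^2\geq(1-\eta)n-2|st|\eta n\geq(1-2\eta)n$. Thus, (\ref{competitor}) confines $\kappa$ to a ball of squared radius $(1+3\eta)nP/q$. By (\ref{meanvalue}), the expected number of such $\kappa$ is at most $\bigl((1+3\eta)\sqrt P/q\bigr)^{n/2}$.

The series $B_k\triangleq\sum_{c\geq1,\,a}(\Delta_k/q)^2$ converges, because $q$ is a positive definite binary quadratic form. Summing over $(c,a)$ and adding (\ref{rankTwo}), we obtain
\begin{align}
\label{countBound}
\theta_k\,\E_\Lambda N_k(x,z)\leq e^{nR_k}\Bigl(\frac{1+\eta/2}{P^{1/4}}\Bigr)^{n}+B_k\,e^{nR_k}\Bigl(\frac{1+3\eta}{\Delta_k}\Bigr)^{n/2}.
\end{align}
By (\ref{slack}), the right side tends to zero. It does not depend on the typical pair.

\subsection{The Codebooks and the Decoder}
For $x\in\mathcal{S}$, define
\[
e_k(x)\triangleq\Pr[(x,Z)\text{ is not typical}]+\theta_k\,\E_Z\bigl[N_k(x,Z)\,\mathbf{1}\{(x,Z)\text{ is typical}\}\bigr].
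\]
Let $\bar e_k$ be the average of $e_k$ over $\mathcal{S}$. By (\ref{countBound}), $\E_\Lambda\sum_k\bar e_k\to0$. We can therefore fix one lattice for each $n$ such that $\sum_k\bar e_k\leq\gamma_n$, where $\gamma_n>0$ and $\gamma_n\to0$.

For the $k$th user, draw $d_k$ uniformly from a fundamental cell of $\Lambda$. Form $\mathcal{C}_k$ by keeping each point of $(\Lambda+d_k)\cap\mathcal{S}$ independently with probability $\theta_k$. Then,
\[
\E|\mathcal{C}_k|=\frac{\theta_k\,\mathrm{vol}(\mathcal{S})}{\nu}=e^{nR_k+o(n)}.
\]
For $x\in\mathcal{C}_k$, let $p(x)$ be the probability over $Z$ of the following event: either $(x,Z)$ is not typical, or there are $x'\in\mathcal{C}_k\setminus\{x\}$ and $\mu\in\Lambda$ with $(x',\,Z-\alpha_k(x'-x)-\mu)\in\mathcal{E}$. Each $x'\neq x$ is kept with probability at most $\theta_k$, independently of $x$. A union bound, followed by averaging over $d_k$, gives
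\[
\E\sum_{x\in\mathcal{C}_k}p(x)\leq\frac{\theta_k}{\nu}\int_{\mathcal{S}}e_k(x)\,\mathrm{d}x\leq\gamma_n\,\E|\mathcal{C}_k|.
\]
Hence, some realization contains at least $(1-\sqrt{\gamma_n})\,\E|\mathcal{C}_k|$ points with $p(x)\leq\sqrt{\gamma_n}$. We fix it and use these points as the codebook. Deleting the other points cannot increase any $p(x)$. The codebook has rate at least $R_k-o(1)$ and meets the power constraint.

The $k$th receiver subtracts $\sum_{j\neq k}g_{kj}d_j$, where $d_j=0$ for silent users. Since the cross gains are integers, the result is $y=\alpha_kx+\mu_0+Z_k$ for some $\mu_0\in\Lambda$. The receiver looks for the unique codeword $x'$ such that $(x',\,y-\alpha_kx'-\mu)\in\mathcal{E}$ for some $\mu\in\Lambda$. Whatever the value of $\mu_0$, it can fail only in the event that defines $p(x)$. Its error probability is therefore at most $\sqrt{\gamma_n}$, which tends to zero.\qed

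\end{document}
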